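\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\unit}{\operatorname{unit}}
\newcommand{\one}{\mathbf 1}

\title{\textbf{Maximin Shares with a Nearly Logarithmic Margin\\
Are Simultaneous Guarantees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A share is a simultaneous guarantee if every instance has an allocation that
gives it to all agents at once. The maximin share fails this test for
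indivisible goods and for indivisible bads. Budish (\emph{J. Polit. Econ.},
2011) relaxed the share by changing the number of bundles in its definition,
and the basic question is how small a change restores feasibility. For \(n\)
additive agents, the best known answers are \(n+O(\log^2 n)\) bundles for goods
(Feige and Grinberg, 2026) and \(n-\widetilde O(n^{2/3})\) bundles for bads
(Lin, Wu, and Zhou, 2026). We prove that a margin of
\(O(\log n\,(\log\log n)^3)\) bundles suffices in both settings, and we compute
the allocation in deterministic polynomial time. Up to the \(\log\log n\)
factors, this matches the best known additive guarantee for bin packing, which
is the special case of bads with identical agents. The proof rounds a
fractional allocation and repairs the errors through a network of exchanges
that individual agents accept. A tournament argument lets items of all sizes
share a few paths of this network, even when the agents disagree about the
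exchanges.
\end{abstract}

\section{Introduction}

A set \(M\) of indivisible items is to be partitioned among \(n\) agents with
equal rights. Agent \(i\) has a nonnegative additive function \(v_i\), which
measures cost if the items are bads and value if they are goods. A
\emph{share} is a target that she computes from \(v_i\) and \(n\) alone. It is
a \emph{simultaneous guarantee} if some allocation always meets all \(n\)
targets.

The standard target comes from divide-and-choose \citep{Budish2011}. With
\((P_1,\ldots,P_d)\) ranging over the partitions of \(M\) into \(d\) bundles,
put
\[
  \MMS_d(v)=\min_{P}\max_{k}v(P_k)\ \ \text{for bads},
  \qquad
  \MMS_d(v)=\max_{P}\min_{k}v(P_k)\ \ \text{for goods}.
\]
We call both quantities maximin shares. The natural choice \(d=n\) is not a
simultaneous guarantee in either setting \citep{KPW2018,ARSW2017}.

One remedy is to forget most of the valuation. Hill's share \citep{Hill1987}
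is the worst maximin share consistent with the total and the largest item.
For bads it was computed in \citep{LMSZ2024}, and Li, Li, and Liu
\citep{LLL2026} proved that it is a simultaneous guarantee. The forgotten
information is expensive: if there are slightly fewer than \(n\) bads, all of
equal cost, Hill's share is almost twice \(\MMS_n\).

The other remedy keeps the whole valuation and changes \(d\), upward for goods
and downward for bads. The result is called the \emph{1-out-of-\(d\)} share,
and we call \(|d-n|\) its \emph{margin}. Budish's approximate equilibrium
attains margin one for goods, but may exceed the supply \citep{Budish2011}.
For exact allocations, only linear margins were known until recently. The
best bounds we know of are \(O(\log^2n)\) for goods, due to Feige and Grinberg
\citep{FG2026a}, and \(\widetilde O(n^{2/3})\) for bads, due to Lin, Wu, and
Zhou \citep{LWZ2026}.

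\medskip

We reduce both margins to nearly logarithmic size.

\begin{theorem}
\label{thm:main}
There is a nondecreasing integer function
\(s(n)=O(\log n\,(\log\log n)^3)\) such that every nonnegative additive
instance with \(n\) agents has an allocation \((A_1,\ldots,A_n)\) of \(M\) in
which, for every agent \(i\),
\[
  \begin{aligned}
  v_i(A_i)&\le \MMS_{\max\{1,\,n-s(n)\}}(v_i) &&\text{if the items are bads},\\
  v_i(A_i)&\ge \MMS_{n+s(n)}(v_i) &&\text{if the items are goods}.
  \end{aligned}
\]
For rational inputs, a deterministic polynomial-time algorithm finds it.
\end{theorem}

The margin does not depend on the number of items. Applied to identical
agents, the statement for bads is a bin-packing algorithm that uses
\(\mathrm{OPT}+O(\log\mathrm{OPT}\,(\log\log\mathrm{OPT})^3)\) bins. The best
known additive term for that problem is \(O(\log\mathrm{OPT})\)
\citep{HR2017}. Thus arbitrary heterogeneous preferences cost only
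\(\log\log n\) factors relative to what is known for a single preference. A
polynomial-time margin of \(o(\log n)\) for bads would require progress on bin
packing itself.

Two logarithms arise naturally. The proof in \citep{FG2026a} sorts the items
and rounds a fractional allocation iteratively, as Karmarkar and Karp
\citep{KK1982} did for bin packing. Such a rounding has \(O(\log n)\) phases,
and it pays in every phase for each of \(O(\log n)\) scales of items. In bin
packing, the second logarithm is removed by gluing small items into larger
ones and sorting everything in one list \citep{Rothvoss2013,HR2017}. That
step does not carry over to different agents. Sorting makes them agree on
single items, but they still disagree on whether a group of small items
outweighs a large one. Moreover, a gluing that suits one agent's partition
can destroy another's.

Our first technical contribution is a comparison lemma that replaces the
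common list. If an agent prefers a large item to a group of small ones, she
will give up the group for it. Otherwise she will give up the large item for
the group, and she does hold such items with positive probability, because her
own partition covers every item. Hence almost any two places where rounding
errors occur are joined by an acceptable exchange in at least one direction.

The second contribution turns this relation, which need not be transitive,
into a cheap repair network. An insertion argument for near-tournaments
produces directed paths that collect errors from all scales. We pay once for
each path rather than once for each scale. The comparison lemma applies only
to places used by comparable numbers of agents, so the paths are merged in
\(O(\log\log n)\) levels.

Section~\ref{sec:related} reviews earlier work.
Section~\ref{sec:framework} builds the fractional allocation and states the
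rounding proposition. Section~\ref{sec:network} constructs the exchange
network, and Section~\ref{sec:rounding} uses it to prove the proposition.
Section~\ref{sec:algorithm} derives Theorem~\ref{thm:main} and its
consequences. Two auxiliary proofs are in the appendix.

\section{Related work}
\label{sec:related}

For goods, 1-out-of-\(d\) allocations were shown to exist with
\(d=\lfloor3n/2\rfloor\) \citep{HSS2022goods}, then \(d=4\lceil n/3\rceil\)
\citep{AGST2024}, then \(d=n+O(\sqrt{n\log n})\) \citep{EG2026}, and finally
\(d=n+O(\log^2n)\) \citep{FG2026a}. For bads, the corresponding values are
\(\lfloor3n/4\rfloor\) \citep{HSS2022chores}, \(\lfloor9n/11\rfloor\)
\citep{GHS2025}, and \(n-\widetilde O(n^{2/3})\) \citep{LWZ2026}. The last
result comes with an ex-ante proportional lottery, which we do not provide.

A parallel literature keeps \(d=n\) and scales the share. The best achievable
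factor tends to one as \(n\) grows \citep{FG2026b,LLTWZ2026}, but it stays
\(\Omega(1/\log n)\) away from one \citep{FG2026c}. Such guarantees are
incomparable with ours, as is Hill's share.

For bin packing, the additive error of polynomial-time algorithms was reduced
from \(O(\log^2\mathrm{OPT})\) \citep{KK1982} to
\(O(\log\mathrm{OPT}\log\log\mathrm{OPT})\) \citep{Rothvoss2013} and then to
\(O(\log\mathrm{OPT})\) \citep{HR2017}. A constant additive error is NP-hard
to achieve \citep{OpenAI2026,DoronArad2026}. Eisenbrand et al.\
\citep{EKRS2011} obtained polylogarithmic additive gaps for covering problems
that respect an order on the items.

We borrow several tools. The pigeonhole step in Lemma~\ref{lem:sparse} is that
of Eisenbrand and Shmonin \citep{ES2006}, placed inside a perceptron-type
iteration. Measuring an item by the number of copies that a bundle can hold
resembles the pseudo-sizes of \citep{EKRS2011}. Lemma~\ref{lem:prefix} is a
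local form of the iterative rounding in \citep{BF1981,KK1982,FG2026a}.
Lemma~\ref{lem:trunk} extends the insertion proof of R\'edei's theorem that
every tournament has a Hamiltonian path \citep{Redei1934}. We prove all of
these lemmas in the form needed.

\section{The rounding framework}
\label{sec:framework}

We treat both kinds of items together. Put \(\sigma=1\) for goods and
\(\sigma=-1\) for bads, and call \(u_i=\sigma v_i\) the \emph{utility} of agent
\(i\). Logarithms are to base two.

\subsection{Ordered instances and requests}

Sorting each agent's values separately gives an \emph{ordered instance}, whose
items are ranks \(1,\ldots,m\) with \(v_i(1)\ge\cdots\ge v_i(m)\) for all
\(i\). Any allocation of the ranks can be converted in polynomial time into an
allocation of the real items without lowering any utility
\citep{BL2016,HL2021}.

For goods, smaller ranks are \emph{better}; for bads, larger ranks are better.
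A better rank has at least as much utility for every agent. For
\(z,z'\in\mathbb R^m\), write \(z[r]=z_1+\cdots+z_r\), and let
\[
  z\succeq z'\quad\text{mean}\quad \sigma\,(z-z')[r]\ge0\ \text{ for all }r.
\]
The standard basis vectors satisfy \(e_r\succeq e_{r'}\) whenever \(r\) is
better than \(r'\). A \emph{request} is a multiset of ranks, viewed as a
vector in \(\mathbb Z_{\ge0}^m\). Utilities extend additively to requests.

\begin{lemma}
\label{lem:hall}
If requests \(A_1,\ldots,A_n\) satisfy \(\one\succeq\sum_iA_i\), one can
compute an allocation giving each agent \(i\) utility at least \(u_i(A_i)\).
\end{lemma}

\begin{proof}
List all requested copies by increasing rank, and give item \(k\) to the agent
who requested the \(k\)-th copy. For goods, that copy has rank at least \(k\),
and leftover goods can go anywhere. For bads, there are at least \(m\) copies,
the \(k\)-th has rank at most \(k\), and leftover copies are ignored.
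\end{proof}

One unit of margin makes the number of items polynomial in \(n\).

\begin{lemma}
\label{lem:packets}
Given an ordered instance and \(D\ge2\), one can group the items into at most
\(4D(D+1)\) packets, the same for all agents, so that the functions \(v_i'\)
induced on the packets satisfy \(\MMS_D(v_i')\le\MMS_{D-1}(v_i)\) for bads and
\(\MMS_D(v_i')\ge\MMS_{D+1}(v_i)\) for goods.
\end{lemma}

\begin{proof}[Proof sketch]
Keep the first \(2D(D+1)\) items separate and deal the others cyclically into
equally many packets. Refilling a partition with packets disturbs each bundle
by less than one packet, and a single bundle pays for all disturbances.
Appendix~\ref{app:packets} has the full proof.
\end{proof}

Until Section~\ref{sec:algorithm}, we assume that the instance is ordered, that
\(n\) exceeds an absolute constant, and that
\begin{equation}
\label{eq:standing}
  n/2\le d\le2n,\qquad m\le24n^2 .
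\end{equation}
A request is \emph{acceptable} to agent \(i\) if its utility is at least
\(\sigma\MMS_d(v_i)\). Put
\[
  \lambda=\lceil9\log n\rceil,\qquad
  \Lambda=4\sum_{k=1}^{\lambda}\frac1k=O(\log\log n),\qquad
  T=32n^2m^4 .
\]

\subsection{Sparse bundles}

A random bundle of an optimal partition contains each item with probability
\(1/d\). We need almost the same averages from requests with few distinct
ranks.

\begin{lemma}
\label{lem:sparse}
For each agent \(i\), one can compute in polynomial time a list of \(T\)
acceptable requests, each with at most \(m\) copies in total and at most
\(\lambda\) distinct ranks, whose average \(y_i\) satisfies
\[
  |y_i(r)-1/d|\le\frac1{4nm}\qquad\text{for every }r.
\]
\end{lemma}

\begin{proof}
Start with \(z_0=0\). In step \(t\), let \(B_t\) maximize \(u_i\) among the
requests \(B\) that obey the two size bounds and satisfy
\(\langle z_{t-1},dB-\one\rangle\le0\). Put \(z_t=z_{t-1}+dB_t-\one\). Since
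\(\|dB_t-\one\|_2^2\le2d^2m^2\), induction gives
\[
  \|z_t\|_2\le dm\sqrt{2t}\le Q,\qquad\text{where }Q=8dnm^3=O(n^8).
\]
The claimed estimate follows from \(y_i-\one/d=z_T/(dT)\).

We show that \(B_t\) exists and is acceptable. Write \(z=z_{t-1}\), an integer
vector. By averaging, some bundle \(B\) of an optimal \(d\)-partition has
\(\langle z,dB-\one\rangle\le0\). Among acceptable requests with the same
number of copies and the same inner product with \(z\), take one with the
fewest distinct ranks. Suppose it has at least \(\lambda\) of them. As
\(2^\lambda>(\lambda+1)(2\lambda Q+1)\), two different subsets of its ranks
have equal cardinality and equal \(z\)-sum. After removing their intersection,
both are nonempty. Repeatedly replace a copy of the subset with smaller
utility by a copy of the other, until some rank disappears. This contradicts
minimality.

A dynamic program finds \(B_t\). It scans the ranks and records the number of
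ranks used, the number of copies, and the inner product with \(z\), which is an
integer of absolute value at most \(mQ\). The share itself is never computed.
\end{proof}

We call these requests the \emph{listed bundles} and give each probability
\(1/T\). By \eqref{eq:standing},
\begin{equation}
\label{eq:uniform}
  \frac1{4n}\le y_i(r)\le\frac3n\qquad\text{for all }i\text{ and }r.
\end{equation}

\subsection{Piles and the rounding proposition}

A \emph{pile} consists of all copies of one rank in one listed bundle. Number
the piles of each bundle of agent \(i\) in order of decreasing total
\(v_i\)-value. If the \(k\)-th pile has \(c\) copies, define its
\[
  \text{\emph{class} } j=\lfloor\log(kc)\rfloor,\qquad
  \text{\emph{weight} } \frac{c}{2^j}\in\Bigl[\frac1k,\frac2k\Bigr),\qquad
  \text{\emph{load} } \frac{c}{2^jT},\qquad
  \text{\emph{mass} } \frac cT .
\]
Classes satisfy \(0\le j<\lambda\), and each listed bundle has total weight at
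most \(\Lambda/2\). The scaling is chosen so that an error of \(2^j\) items in
class \(j\) can be paid for by \(O(1)\) agents, as
Section~\ref{sec:algorithm} will show. Let \(\mu_j(r)\) be the total load,
over all agents, of the class-\(j\) piles of rank at most \(r\), and put
\[
  E(r)=\sum_j2^j\min\{1,\mu_j(r)\}.
\]

We will create spare capacity by altering a few listed bundles before rounding.
A \emph{revision} gives each agent a distribution over polynomially many
\emph{options}, each of positive probability. An option is either \emph{void},
in which case it requests nothing, or a multiset of that agent's piles of total
weight at most \(\Lambda\). Piles keep their classes and weights. We require:
\begin{enumerate}
\item[(R1)] every pile occurs with expected multiplicity at most \(1/T\);
\item[(R2)] all but at most \(\lambda^3T\) of the \(nT\) listed bundles are
  \emph{retained} as options with probability \(1/T\).
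\end{enumerate}
For a revision, let \(y'\) be the expected sum of the agents' options. Let
\(J(r)\) be the set of classes \(j\) for which some option contains a
class-\(j\) pile of rank at most \(r\).

\begin{proposition}
\label{prop:round}
From the listed bundles one can compute nonnegative integers \(s_j\) with
\[
  \sum_js_j=O(\log n\,(\log\log n)^3)
\]
and the following property. Given any revision, one can select an option
\(O_i\) and compute a request \(A_i\) for each agent so that:
\begin{enumerate}
\item[(a)] \(u_i(A_i)\ge u_i(O_i)\), and \(A_i=0\) if \(O_i\) is void;
\item[(b)] the number of void selections exceeds its expectation under the
  revision by at most \(8\);
\item[(c)] for every rank \(r\),
\[
  \sigma\Bigl(y'-\sum_iA_i\Bigr)[r]\ \ge\
  -\Bigl\lfloor\frac{E(r)}{2\lambda}\Bigr\rfloor-\sum_{j\in J(r)}s_j2^j .
\]
\end{enumerate}
All computations take deterministic polynomial time.
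\end{proposition}

Rounding the classes separately would give a bound of order at least
\(\log n\) for each \(s_j\). The content of the proposition is that almost the
same bound holds for their sum.

\section{The exchange network}
\label{sec:network}

This section depends only on the listed bundles, not on the revision.

\subsection{Chains and stations}

The network has a vertex \((j,r)\) for every class \(j\) and rank \(r\). A
pile \emph{sits} at the vertex given by its class and rank. One unit of flow at
\((j,r)\) stands for the vector
\[
  \unit(j,r)=2^je_r .
\]

Let \(M_j=\{r:E(r)<\lambda^42^j\}\). This is an initial interval of ranks,
because \(E\) is nondecreasing. The \emph{inner chain} of class \(j\) is the
directed path through the vertices \((j,r)\) with \(r\in M_j\), from the best
rank to the worst. The \emph{outer chain} is defined in the same way for
\(r\notin M_j\).

Call a pile \emph{\(j\)-huge} if its class \(j'\) satisfies
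\(2^{j'}\ge\lambda^42^j\). For \(r\in M_j\), each such class has
\(\mu_{j'}(r)<1\), so its term in \(E(r)\) equals its mass at ranks up to
\(r\). Therefore
\begin{equation}
\label{eq:huge}
  \text{the \(j\)-huge piles with rank in \(M_j\) have total mass less than }
  \lambda^42^j .
\end{equation}

Class \(j\) is \emph{high} if \(2^j\ge\lambda\). By \eqref{eq:uniform}, each
vertex of a high class carries load at most one. Scan the inner chain of a
high class, closing a \emph{block} whenever the accumulated load reaches
\(\lambda^{10}\). Discard the last closed block and the unfinished remainder
as blocks; their vertices stay on the chain. The final vertex of each
remaining block is a \emph{station}. The total load is at most \(n\Lambda\),
so there are at most \(n\) stations.

For a station \(X=(j_X,r_X)\), let \(I(X)\) be the set of ranks in its block.
Let \(o(X)\in\{1,\ldots,n\}\) be the least number of agents who together own at
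least half of the load of the block. These agents own mass at least
\(2^{j_X}\lambda^{10}/2\) at ranks in \(I(X)\), so \eqref{eq:uniform} gives
\begin{equation}
\label{eq:length}
  |I(X)|\ge\frac{n\,2^{j_X}\lambda^{10}}{6\,o(X)} .
\end{equation}

\subsection{The comparison lemma}
\label{sec:arcs}

Fix an integer \(R\ge\lambda\). For \(b\ge0\), the \(b\)-th \emph{band}
consists of the stations with \(R^b\le o(X)<R^{b+1}\). Within one band and one
class, list the stations in chain order and cut the list into consecutive
\emph{groups} of \(R\), the last possibly shorter. If station \(Y\) is not in
the first group, its \emph{window} is the union of the sets \(I(X)\) over the
group just before its own.

For distinct stations \(X,Y\) of band \(b\), put \(g=2^{|j_X-j_Y|}\). There is
an arc \(X\to Y\) in each of three cases.
\begin{enumerate}
\item[(A0)] \(j_X=j_Y\), and \(r_X\) is better than \(r_Y\).
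\item[(A1)] \(j_X<j_Y\), and willing piles carry at least half of the load of
  the block of \(Y\). A pile sitting in that block, with owner \(i\) and rank
  \(r\), is \emph{willing} if \(u_i(r_X)\ge g\,u_i(r)\). An \emph{exchange}
  replaces \(g\) copies in a willing pile by one copy of \(r_X\).
\item[(A2)] \(j_X>j_Y\), the station \(Y\) has a window, and at least \(R^b\)
  agents \(i\) satisfy \(g\,u_i(r_X)\ge u_i(r)\) for all \(r\) in the window.
  A pile of such an agent, of any class, is \emph{willing} if its rank is in
  the window and it is not \(j_Y\)-huge. An \emph{exchange} replaces one copy
  in a willing pile by \(g\) copies of \(r_X\).
\end{enumerate}
Arcs of types (A1) and (A2) are \emph{exchange arcs}. An exchange never lowers
the utility of its bundle. Performing \(2^{\min\{j_X,j_Y\}}\) exchanges inserts
\(2^{j_X}\) copies of \(r_X\) and removes \(2^{j_Y}\) copies of ranks at least
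as good as \(r_Y\). We call this \emph{one unit} of exchange. The \emph{offer}
of a pile to an arc is the number of exchanges it can support, divided by
\(2^{\min\{j_X,j_Y\}}\). Piles that are not willing offer zero.

\begin{lemma}
\label{lem:offer}
For every exchange arc, each pile offers at most \(2\lambda^4\), and all piles
together offer at least \(T\lambda^{10}/25\).
\end{lemma}

\begin{proof}
In case (A1), a willing pile has \(c\ge2^{j_Y}/\lambda\ge g\) copies, since
\(j_X\) is high. It supports \(\lfloor c/g\rfloor\ge c/(2g)\) exchanges, so its
offer lies between half its weight and its weight. The total is at least
\(T\lambda^{10}/4\).

In case (A2), a willing pile with \(c\) copies offers
\(c/2^{j_Y}\le2\lambda^4\). The window consists of \(R\) blocks. By
\eqref{eq:uniform} and \eqref{eq:length}, the agents in question own mass at
least
\[
  R^b\cdot\frac1{4n}\cdot R\cdot\frac{n\,2^{j_Y}\lambda^{10}}{6R^{b+1}}
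  =\frac{2^{j_Y}\lambda^{10}}{24}
\]
in it. By \eqref{eq:huge}, the total offer is at least
\(T(\lambda^{10}/24-\lambda^4)\).
\end{proof}

Two stations are \emph{adjacent} if an arc joins them in at least one
direction.

\begin{lemma}[Comparison]
\label{lem:comparison}
Let \(U\) be a set of stations of one band, at most one from each group. Then
at most \(2\lambda|U|\) pairs in \(U\) are nonadjacent.
\end{lemma}

\begin{proof}
Stations of the same class are adjacent. Fix classes \(j'>j\) and put
\(g=2^{j'-j}\). Consider stations \(X',X\) of class \(j'\), with \(X'\) earlier
than \(X\), and stations \(Y,Y'\) of class \(j\), with \(Y'\) at least two
groups later than \(Y\). We claim that
\begin{equation}
\label{eq:cross}
  Y\to X\quad\text{or}\quad X'\to Y' .
\end{equation}
Suppose the first arc is absent. Then the piles of the block of \(X\) that are
not willing carry more than half of its load. They have at least
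\(o(X)\ge R^b\) owners. Let \(i\) own such a pile, of rank \(r\). For every
\(r'\) in the window of \(Y'\),
\[
  g\,u_i(r_{X'})\ \ge\ g\,u_i(r)\ >\ u_i(r_Y)\ \ge\ u_i(r').
\]
Thus (A2) gives \(X'\to Y'\), proving \eqref{eq:cross}.

Let \(U\) contain \(a'\) stations of class \(j'\) and \(a\) of class \(j\).
Split the latter by the parity of their group. Within one parity,
\eqref{eq:cross} shows that the nonadjacent pairs \((X,Y)\) can be listed so
that both \(X\) and \(Y\) move weakly forward. At least one advances at each
step. The two parities together therefore give at most \(2a'+a\) nonadjacent
pairs. Summing over pairs of classes proves the lemma.
\end{proof}

\subsection{Trunks}
\label{sec:trunks}

The missing arcs may rule out a path that visits every part of the network.
It is enough to connect the unvisited parts to the path in both directions.

\begin{lemma}
\label{lem:trunk}
Let a digraph on \(V\) have at most \(D|U|\) nonadjacent pairs in every
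\(U\subseteq V\), where \(D\) is a positive integer. Let \(V\) be partitioned
into sets of size \(32D\). In polynomial time one can find a directed path with
at most one vertex from each set, and \emph{link} each set \(S\) missed by the
path to a path vertex \(X\), so that:
\begin{enumerate}
\item there are arcs from \(X\) to some vertex of \(S\) and from some vertex of
  \(S\) to \(X\);
\item each vertex receives at most \(\log(2|V|)\) links.
\end{enumerate}
\end{lemma}

\begin{proof}
We first order the sets. Let \(U\) be the union of those not yet ordered. A
vertex of \(U\) has at most \(2D\) nonneighbors in \(U\) on average. Hence some
set has at least \(16D\) vertices with at most \(4D\) nonneighbors in \(U\).
Call these vertices \emph{safe}, and put that set next. Every safe vertex then
has at most \(4D\) nonneighbors in all later sets together.

Process the sets in this order, maintaining a path of safe vertices. When
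\(S\) is processed, every path vertex \(X\) is adjacent to some vertex of
\(S\). Call \(X\) \emph{upper} if no arc goes from \(S\) to \(X\),
\emph{lower} if no arc goes from \(X\) to \(S\), and \emph{mixed} otherwise.
Add a dummy upper vertex at the start and a dummy lower vertex at the end, both
adjacent to all of \(S\). Let \(X^-\) be the first lower vertex and \(X^+\) the
last upper vertex before it. All vertices between them are mixed.

At least \(8D\) safe vertices \(Y\in S\) are adjacent to both \(X^+\) and
\(X^-\). Choose one; it satisfies \(X^+\to Y\to X^-\). If some vertex between
\(X^+\) and \(X^-\) is nonadjacent to \(Y\), link \(S\) to it. That vertex is
mixed, so the first property holds. Otherwise let \(X\) be the first vertex
after \(X^+\) with \(Y\to X\). The predecessor of \(X\) has an arc to \(Y\),
and we insert \(Y\) between them.

It remains to choose \(Y\) so that links are spread out. Let \(a(X)\) count the
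links at \(X\), and let \(\nu(X,S)\) count its nonneighbors in \(S\). Put
\[
  \Phi=\sum_{X\text{ safe}}2^{a(X)}
  \prod_S\Bigl(1+\frac{\nu(X,S)}{8D}\Bigr),
\]
where the product runs over the unprocessed sets later than that of \(X\).
Initially \(\Phi\le e^{1/2}|V|\le2|V|\). A uniformly random candidate \(Y\)
increases \(a(X)\) with probability at most \(\nu(X,S)/(8D)\), so some
candidate does not increase \(\Phi\). Choosing it at every step gives the
second property.
\end{proof}

We now assemble the network. The chains are the \emph{paths of level zero}.
For \(\ell=1,2,\ldots\), put \(R_\ell=\lambda^{2^{\ell-1}}\), define bands,
groups, and arcs with \(R=R_\ell\), and proceed as follows.
\begin{enumerate}
\item Cut every path of level \(\ell-1\) that has at least \(R^4\) stations
  into consecutive \emph{segments}, each with at least \(R^4\) and fewer than
  \(2R^4\) stations. Leave the other paths uncut. Stop if there is no segment.
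\item There are at most \(\lambda\) bands. Assign each segment to a band
  containing at least \(R^4/\lambda\ge64\lambda R\) of its stations.
\item Choose \(64\lambda\) \emph{active} stations in each segment, all in its
  band, so that no group has two active stations. Hall's theorem permits this,
  since any \(k\) segments assigned to a band meet at least \(64\lambda k\) of
  its groups.
\item In each band that received a segment, apply Lemma~\ref{lem:trunk} to the
  active stations, partitioned by segment, with \(D=2\lambda\).
  Lemma~\ref{lem:comparison} supplies the hypothesis. The resulting paths are
  the \emph{trunks}, or paths of level \(\ell\). Add their arcs and the two
  arcs of each link to the network.
\end{enumerate}
Arcs added at different levels are regarded as distinct. Paths of the same
level are vertex-disjoint. Each segment has an \emph{anchor} on a trunk of the
next level: its own vertex on that trunk if it has one, and otherwise the
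vertex to which it is linked.

Level \(\ell\) exists only if \(R_\ell^4\le n\). Hence the last level \(H\)
satisfies \(H\le\log\log n\), and
\begin{equation}
\label{eq:count}
  \text{level \(\ell\ge1\) has at most }2\log n/\log R_\ell\text{ trunks}.
\end{equation}

Different arcs must not use the same copies of a pile. At one level, at most
\(1+\log(2n)\le\lambda\) arcs enter a station; number them. \emph{Color} each
exchange arc of the network by its level, the class of its head, its type, and
this number. At most \(2H\lambda^2\le\lambda^3\) colors occur. Two arcs of the
same color have different active heads in the same class. These heads have
disjoint blocks and, being in different groups, disjoint windows. Thus
\begin{equation}
\label{eq:color}
  \text{each pile is willing for at most one arc of each color.}
\end{equation}

\section{Rounding along the network}
\label{sec:rounding}

This section proves Proposition~\ref{prop:round}.

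\subsection{Local prefix rounding}

Low levels have many paths but short segments. We therefore need a rounding
whose error on a segment depends only on the length of that segment.

\begin{lemma}
\label{lem:prefix}
Let \(x\) consist of one probability distribution over options for each agent.
Suppose we are given sequences of nonnegative vectors indexed by the options,
and that the sum of all vectors in all sequences is at most one in every
coordinate. In polynomial time one can find a \(0/1\) vector \(\widehat x\),
selecting one option per agent, such that every sequence \(a_1,\ldots,a_N\)
satisfies
\[
  |\langle a_1+\cdots+a_k,\ \widehat x-x\rangle|\le8\log(2N)
  \qquad(1\le k\le N).
\]
\end{lemma}

\begin{proof}[Proof sketch]
Each sequence protects a few evenly spaced prefixes while \(x\) moves toward an
integral point. It chooses new ones whenever its own weight on fractional
coordinates halves. Each choice costs a constant, and at most \(\log(2N)\)
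choices cause any error. Appendix~\ref{app:prefix} has the full proof.
\end{proof}

The \emph{pieces} of a path are its segments, or the whole path if it is uncut.
On the inner chain of a high class, each piece has load \(O(\lambda^{14})\).
Divide it into \(O(\lambda^{14})\) consecutive \emph{cells} of load at most
two. On all other paths, every vertex is a cell. Let \(N_P\) be the largest
number of cells in a piece of \(P\), and put
\[
  \kappa=16(H+1)\Lambda=O((\log\log n)^2),\qquad
  t_P=2\lceil\kappa\log(2N_P)\rceil+5 .
\]
Every path has \(t_P=O(\kappa\lambda)\), so \(2t_P\le\lambda^2\).

The \emph{paid end} of a path is its first vertex for goods and its last vertex
for bads. Define \(s_j\) as the sum of \(2t_P\) over the inner chains and
trunks whose paid end has class \(j\). There are three contributions to
\(\sum_js_j\).
\begin{itemize}
\item At most \(\lambda\) inner chains of high classes have
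  \(t_P=O(\kappa\log\lambda)\).
\item The \(O(\log\lambda)\) other inner chains have \(t_P=O(\kappa\lambda)\).
\item A trunk of level \(\ell\) has \(N_P<2R_{\ell+1}^4=2R_\ell^8\). By
  \eqref{eq:count}, the whole level contributes \(O(\kappa\lambda)\).
\end{itemize}
Consequently,
\[
  \sum_js_j=O\bigl(\kappa\lambda(\log\lambda+H)\bigr)
  =O(\log n\,(\log\log n)^3).
\]

\subsection{Selecting the options}

Now fix a revision. Split each retained bundle into \(\lambda^3\) equally
likely options, one of each color. Such an option offers to an arc of its own
color the sum of the offers of its piles. All other offers of options are
zero.

For a vertex \(w\) on a path of level \(\ell\), define a set \(D_\ell(w)\) of
vertices. Let \(D_0(w)=\{w\}\), and let \(D_\ell(w)\) be the union of the sets
\(D_{\ell-1}(w')\) over all \(w'\) in segments of level \(\ell-1\) anchored at
\(w\). For fixed \(\ell\), these sets are disjoint. Apply
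Lemma~\ref{lem:prefix} with the following sequences.
\begin{enumerate}
\item Each piece of level \(\ell\) gives a sequence with one vector per cell.
  Its entry for an option is the weight of the option's piles that sit in the
  sets \(D_\ell(w)\) with \(w\) in the cell, divided by \(2(H+1)\Lambda\).
\item Each exchange arc gives a sequence of length one. Its entries are the
  offers to that arc, divided by \(4\lambda^5\).
\item The indicator vector of the void options is a sequence of length one.
\end{enumerate}
For a nonvoid option, the first family sums to at most \(1/2\). So does the
second, by Lemma~\ref{lem:offer}, \eqref{eq:color}, and the bound of \(\lambda\)
piles per listed bundle. A void option occurs only in the third. The lemma
therefore selects options \(O_i\), and the third family proves part (b).

Let \(\beta(w)\) be the expected total weight of piles sitting at \(w\) under
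the revision, minus the selected weight there. Then
\begin{equation}
\label{eq:imbalance}
  y'-\sum_iO_i=\sum_w\beta(w)\unit(w).
\end{equation}
Let \(\beta_\ell(w)\) be the sum of \(\beta\) over \(D_\ell(w)\), or zero if
\(w\) is on no path of level \(\ell\). For every initial part \(F\) of a piece
of a level-\(\ell\) path \(P\),
\begin{equation}
\label{eq:local}
  \Bigl|\sum_{w\in F}\beta_\ell(w)\Bigr|
  \le\kappa\log(2N_P)+2\le\frac{t_P-1}2 .
\end{equation}
At cell boundaries this is the guarantee for the first family. Inside a longer
cell, the expected and selected cumulative weights are both nondecreasing, and
by (R1) the former grows by at most two. This accounts for the additive two.

By Lemma~\ref{lem:offer} and (R2), the selected options offer each exchange arc
at least
\begin{equation}
\label{eq:capacity}
  \frac{\lambda^{10}/25-\lambda^3\cdot2\lambda^5}{\lambda^3}-32\lambda^5
  \ \ge\ \lambda^2 .
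\end{equation}

\subsection{Routing the errors}

Shorten each chain so that it begins and ends at a vertex where a pile of some
option sits, deleting it if there is no such vertex. The removed vertices have
\(\beta=0\). No station is removed: its own block and the next closed block
each have load at least \(\lambda^{10}\), whereas the bundles that are not
retained carry load at most \(\lambda^3\Lambda\). Every remaining vertex
\((j,r)\) now satisfies \(j\in J(r)\).

Add an outside vertex. Give each path an \emph{entry arc} from it and an
\emph{exit arc} to it.

\begin{lemma}
\label{lem:flow}
There is a nonnegative flow with net outflow \(\beta(w)\) at every vertex
\(w=(j,r)\). It is at most \(2t_P\) on the entry and exit arcs of each path
\(P\), and it is an integer at most \(\lambda^2\) on each exchange arc.
\end{lemma}

\begin{proof}
For a segment \(S\) of level \(\ell\), write
\(\beta_\ell(S)=\sum_{w\in S}\beta_\ell(w)\). We transfer this amount from a
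vertex of \(S\), called its \emph{port}, to its anchor. If the anchor lies in
\(S\), it is the port and no flow is needed. Otherwise send
\(|\beta_\ell(S)|\) along one of the two link arcs: toward the anchor if
\(\beta_\ell(S)\ge0\), and away from it if not. The port is the end of that arc
in \(S\).

On a path \(P\) of level \(\ell\), let \(\beta'(w)\) equal \(\beta_\ell(w)\),
reduced by \(\beta_\ell(S)\) when \(w\) is the port of a segment \(S\) of
\(P\). Send \(t_P\) on the entry arc. On the arc of \(P\) leaving \(w\),
including the exit arc, send \(t_P\) plus the sum of \(\beta'\) up to \(w\).
Since \(\beta'\) sums to zero on each segment, \eqref{eq:local} places these
values in \([1,2t_P-1]\). The paths of level \(\ell\) and the transfers from
their segments create net outflow \(\beta_\ell(w)-\beta_{\ell+1}(w)\) at \(w\).
Summing over levels gives a flow \(f\) with net outflow \(\beta\).

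To obtain integrality, define a flow \(\varphi\) on the chains and their exit
arcs. On the arc leaving \(w\), it is the fractional part of the sum of
\(\beta\) along the chain up to \(w\). Then \(f-\varphi\) is nonnegative and
has integer net outflow everywhere. By the integrality theorem for network
flows, its values can be rounded up or down to integers without changing any
net outflow. Adding \(\varphi\) back gives the required flow.
\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{prop:round}]
Take the flow \(f\) of Lemma~\ref{lem:flow}. On each exchange arc \(e\),
perform \(f_e\) units of exchange in the selected options of its color.
Inequality \eqref{eq:capacity} provides enough exchanges, and \eqref{eq:color}
shows that different arcs use different piles. Let \(A_i\) be the resulting
requests. Exchanges do not lower utilities or touch void options, which proves
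part (a).

The exchanges on \(e=(X,Y)\) change \(-\sum_iO_i\) by a vector that is
\(\succeq f_e(\unit(Y)-\unit(X))\). On a chain arc or an arc of type (A0)
nothing is changed, and the same relation holds because
\(\unit(X)\succeq\unit(Y)\). Add these relations to \eqref{eq:imbalance}. Flow
conservation leaves
\[
  y'-\sum_iA_i\ \succeq\
  \sum_P\bigl(f^{\rm exit}_P\unit(\text{last vertex of }P)
  -f^{\rm entry}_P\unit(\text{first vertex of }P)\bigr).
\]
Multiply by \(\sigma\) and take the prefix sum at \(r\). Only paid ends of rank
at most \(r\) contribute negatively. One of class \(j\) contributes at least
\(-2t_P2^j\), and its class lies in \(J(r)\). Inner chains and trunks therefore
contribute at least \(-\sum_{j\in J(r)}s_j2^j\).

If the outer chain of class \(j\) contributes, then \(\lambda^42^j\le E(r)\).
The total loss from outer chains is thus at most \(2E(r)/\lambda^2\), and it is
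zero unless \(E(r)\ge\lambda^4\). In either case it is at most
\(\lfloor E(r)/(2\lambda)\rfloor\). This proves part (c).

The network and the set of options have polynomial size. The construction uses
only Lemmas~\ref{lem:trunk} and~\ref{lem:prefix}, bipartite matching, and flow
rounding, so it runs in deterministic polynomial time.
\end{proof}

\section{Proof of the main theorem}
\label{sec:algorithm}

It remains to choose a revision that pays for the error in
Proposition~\ref{prop:round}(c). For bads we reserve a few agents to absorb
it. For goods we free items by allowing a few agents to drop out, and we serve
those agents afterward. Algorithm~\ref{alg:main} lists the steps.

\begin{algorithm}[H]
\caption{Allocation with a nearly logarithmic margin}\label{alg:main}
\begin{algorithmic}[1]
\State Sort the instance, form packets, and sort again
\State For goods, set aside the \(s_0\) most valuable ranks
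\State Compute the listed bundles, the exchange network, and the numbers \(s_j\)
\State Form a revision by reserving agents (bads) or deleting piles (goods)
\State Select options, route the errors, and perform the exchanges
\State Give acceptable requests to the agents with void options
\State Match requests to ranks, and undo the sorting and packing
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Bounded \(n\) is handled by making \(s(n)\ge n\). For bads the claim is then
trivial. For goods, dealing the ranks cyclically gives each agent at least a
\(1/n\) fraction of her value for the ranks from \(n\) on. This is at least
\(\MMS_{2n-1}\), because at least \(n\) bundles of a \((2n-1)\)-partition avoid
the first \(n-1\) ranks.

For large \(n\), fix an integer \(s_0=s_0(n)=O(\log n\,(\log\log n)^3)\) such
that
\[
  8\sum_{j=0}^{\lambda-1}(s_j+2)+8\le s_0
\]
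on every instance satisfying \eqref{eq:standing}. We may assume
\(s_0\le\lambda^2\le n/4\). We show that any margin \(s(n)\ge2s_0+1\) works.

\medskip\noindent\emph{Bads.}
Put \(d=n-s_0\). Apply Lemma~\ref{lem:packets} with \(D=d\) and sort again. It
suffices to give every agent an acceptable bundle in this instance.

Suppose agent \(i\) owns a class-\(j\) pile of rank \(r\) that has \(c\) copies
and is the \(k\)-th pile of a listed bundle \(B\). Then
\begin{equation}
\label{eq:reserve}
  2^jv_i(r)\le kc\,v_i(r)\le v_i(B)\le\MMS_d(v_i).
\end{equation}
We reserve agents in two rounds.

First, for each nonempty class \(j\), reserve the owner of a class-\(j\) pile
of smallest rank. Add \(\lfloor2^j/\lambda\rfloor\) copies of that rank to her
request. An agent is chosen for at most \(\lambda\) classes, so her request is
acceptable by \eqref{eq:reserve}. If \(j\) is the largest class with
\(\mu_j(r)>0\), then \(E(r)<2^{j+1}\). These requests therefore have total
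prefix sum at least \(\lfloor E(r)/(2\lambda)\rfloor\) at each \(r\).

Second, process the classes one at a time. Order the unreserved owners of
class-\(j\) piles by the smallest rank of such a pile. Reserve the first
\(s_j\) of them, or all if there are fewer. Each requests \(2^j\) copies of her
smallest such rank, which is acceptable by \eqref{eq:reserve}.

At most \(s_0\) agents are reserved. Give them the void option, and retain all
listed bundles of the others. This is a revision, and Lemma~\ref{lem:sparse}
gives \(y'[r]\ge r-1/4\). If \(j\in J(r)\), an agent who was never reserved owns
a class-\(j\) pile of rank at most \(r\). Hence the second round reserved
\(s_j\) agents for class \(j\), all requesting ranks at most \(r\). The reserved
requests thus cover both error terms in Proposition~\ref{prop:round}(c).
Together with the acceptable requests that the proposition gives to the other
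agents, they have prefix sums at least \(r-1/4\), and so at least \(r\).
Lemma~\ref{lem:hall} completes this case.

\medskip\noindent\emph{Goods.}
Apply Lemma~\ref{lem:packets} with \(D=n+2s_0\) and sort again, adding
worthless items if necessary to have more than \(s_0\). Set aside the first
\(s_0\) ranks, renumber the others, and put \(d=n+s_0\). At least \(d\) bundles
of any \(D\)-partition avoid the ranks set aside. It therefore suffices to meet
the shares \(\MMS_d\) of the remaining instance.

In each class \(j\), delete piles in order of increasing rank until the deleted
load reaches \(s_j+1\) or the class is exhausted. The deleted load is at most
\(s_j+2\).

Consider a listed bundle whose deleted piles have index set
\(K\ne\varnothing\), and put \(\theta=\sum_{k\in K}1/k\). With probability
\(\min\{1,8\theta\}\), replace the bundle by the void option. Otherwise replace
each pile \(k\in K\) by a copy of a uniformly random undeleted pile of the same
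bundle with index in \([k/2,k)\). In this case \(\theta<1/8\), so fewer than
\(k/8\) of the first \(k\) piles are deleted, pile \(k\) among them. Thus there
are at least \(k/4\) candidates. Using one uniform random number for all
\(k\in K\) produces at most \(\lambda^2\) different options.

A replacement is at least as valuable as the pile it replaces, so every nonvoid
option is acceptable. The replacement for pile \(k\) has weight at most
\(4/k\), so the total weight is at most \(\Lambda\). When \(\theta<1/8\), each
undeleted pile of the bundle is used at most \((1-8\theta)(1+4\theta)\le1\)
times in expectation, which gives (R1). Finally, \(\theta\) is at least
\(1/\lambda\) and at most the deleted weight in the bundle. Hence at most
\(\lambda T\sum_j(s_j+2)\le\lambda^3T\) bundles are altered, which gives (R2).
Likewise, the expected number of void options is at most \(8\sum_j(s_j+2)\).

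The deleted class-\(j\) load at ranks up to \(r\) is at least
\(\min\{1,\mu_j(r)\}\), and it is at least \(s_j+1\) if \(j\in J(r)\). Deleted
piles occur in no option. Therefore
\[
  y'[r]\le\sum_iy_i[r]-E(r)-\sum_{j\in J(r)}s_j2^j .
\]
Proposition~\ref{prop:round} now gives acceptable requests to all but at most
\(s_0\) agents, with total prefix sums at most \(nr/d+1/4\).

Let each remaining agent request the ranks \(1,d+1,2d+1,\ldots\). This is worth
at least a \(1/d\) fraction of her total, so it is acceptable. Its prefix sum
is \(\lceil r/d\rceil\). All requests together have prefix sums at most
\((n+s_0)r/d+s_0+1/4\), and so at most \(r+s_0\). Once the ranks set aside are
restored, rank \(r\) becomes rank \(r+s_0\), and Lemma~\ref{lem:hall} applies.

In both cases the revision is written down explicitly and nothing is sampled.
Every step is deterministic and takes polynomial time.
\end{proof}

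The theorem also gives the unrelaxed share to almost everyone. Part (b) below
improves the factor \(\widetilde O(n^{2/3})\) of \citep{LWZ2026}.

\begin{corollary}
There is a function \(s'(n)=O(\log n\,(\log\log n)^3)\) for which each of the
following can be done in polynomial time.
\begin{enumerate}
\item[(a)] For goods, give any prescribed \(n-s'(n)\) agents value at least
  \(\MMS_n\).
\item[(b)] For bads, allocate all items so that one prescribed agent pays at
  most \((s'(n)+1)\MMS_n\) and every other agent pays at most \(\MMS_n\).
\item[(c)] For bin covering, cover at least \(\mathrm{OPT}-s'(\mathrm{OPT})\)
  bins.
\end{enumerate}
\end{corollary}

\begin{proof}
Take \(s'(n)=s(2n)\). For (a), apply Theorem~\ref{thm:main} to the prescribed
agents. For (b), if \(s'(n)\ge n\), give everything to the prescribed agent.
Otherwise add \(s'(n)\) copies of her, apply the theorem, and give her their
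bundles. For (c), run the algorithm with \(n\) identical agents for each
\(n\le|M|\). It covers all \(n\) bins whenever \(n+s(n)\le\mathrm{OPT}\).
\end{proof}

\section{Conclusion}

Changing the number of bundles by \(O(\log n\,(\log\log n)^3)\) turns the
maximin share into an efficiently attainable simultaneous guarantee, for bads
as well as goods. The proof needs no agreement among the agents beyond the
order of single items. We do not prove a matching lower bound, so the optimal
margin remains undetermined. It is also open whether the \(\log\log n\) factors
can be removed, and whether discarding polylogarithmically many bads always
makes \(\MMS_n\) feasible for every agent.

\clearpage
\appendix

\section{Proof of Lemma~\ref{lem:packets}}
\label{app:packets}

\begin{proof}
Put \(G=2D(D+1)\). If there are at most \(2G\) items, make each its own packet.
Otherwise keep the first \(G\) items, the \emph{head}, as singleton packets.
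Deal the remaining items, the \emph{tail}, cyclically into \(G\) packets.

Fix an agent. Let \(V\) be her total for the tail and \(a\) her value for its
first item. Within a tail packet, each item after the first is at most the
average of the \(G\) items preceding it in the order. Hence every tail packet
has value at most \(a+V/G\).

For bads, take a partition into \(D-1\) bundles of cost at most
\(\tau=\MMS_{D-1}\). Both \(a\) and \(V/G\) are at most \((D-1)\tau/G\). Remove
the tail, and refill the bundles one at a time with tail packets. When a packet
would raise a bundle above \(\tau\), put that packet in a new, \(D\)-th bundle
and move on to the next old bundle. This cannot happen to all \(D-1\) old
bundles, since the total cost is at most \((D-1)\tau\). So all packets are
placed, and the new bundle costs at most \(2(D-1)^2\tau/G\le\tau\).

For goods, take a partition into \(D+1\) bundles of value at least
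\(\MMS_{D+1}\). Call the value of the tail items in a bundle its \emph{demand}.

Suppose \(a\le V/G\), so that tail packets are worth at most \(V/(D(D+1))\).
Dissolve the bundle of largest demand. The other demands sum to at most
\(V-V/(D+1)\). Meet them one at a time with tail packets, exceeding each by at
most one packet. The total excess is at most \(V/(D+1)\), so the packets
suffice.

Suppose \(a>V/G\), so that tail packets are worth less than \(2a\). Dissolve a
bundle containing at least \(G/(D+1)=2D\) head items. For each other bundle in
turn, add tail packets as long as its demand is not exceeded. If the packets
run out, all demands are met, because they sum to at most \(V\). Otherwise each
shortfall is less than \(2a\), and two of the freed head items cover it.

In both cases, unused packets can be added to any bundle.
\end{proof}

\section{Proof of Lemma~\ref{lem:prefix}}
\label{app:prefix}

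\begin{proof}
We move \(x\) to an integral point. A coordinate is \emph{floating} while it
lies strictly between zero and one, and only floating coordinates are changed.
For a sequence \(a_1,\ldots,a_N\), let \(\omega_k\) be the sum of the entries of
\(a_1+\cdots+a_k\) on the currently floating coordinates. Put \(\omega_0=0\) and
\(\omega=\omega_N\).

Each sequence \emph{protects} some of its prefixes. While \(\omega\ge4N\), it
protects all \(N\). Afterward it works in phases. At the start of a phase, it
records \(\omega^\circ=\omega\) and protects the prefixes \(k\) with
\(\lfloor\omega_k/8\rfloor>\lfloor\omega_{k-1}/8\rfloor\). There are at most
\(\omega^\circ/8\) of these. If \(\omega^\circ\ge8\), the phase ends as soon as
\(\omega<\omega^\circ/2\). If \(\omega^\circ<8\), nothing is protected and the
phase lasts to the end. At all times, the sequence protects at most
\(\omega/4\) prefixes.

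Suppose \(F>0\) coordinates are floating. The values \(\omega\) sum to at most
\(F\) over all sequences, so at most \(F/4\) prefixes are protected. An agent
with a floating coordinate has at least two, so there are at most \(F/2\) such
agents. Some nonzero direction on the floating coordinates therefore preserves
every agent's total probability and the inner product with every protected
prefix. Move in this direction until another coordinate reaches zero or one,
update the phases, and repeat. The process ends at an integral \(\widehat x\).

No error arises in a sequence before its first phase. In a phase, any prefix
differs from the last protected prefix at or before it, or from the empty
prefix, by a vector whose entries on the initially floating coordinates sum to
less than \(8\). Each coordinate changes by at most one over the phase, so the
inner product with that prefix changes by less than \(8\). The \(p\)-th phase
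starts with \(\omega^\circ<4N/2^{p-1}\), and it has a successor only if
\(\omega^\circ\ge8\). Thus there are at most \(\log(2N)\) phases, which gives
the stated bound.

Each move fixes a coordinate. Its direction can be taken to be an integer
vector of polynomial bit length that depends only on the constraint matrix. A
move multiplies the common denominator of \(x\) by one entry of this vector, so
all numbers keep polynomial bit length.
\end{proof}

\end{document}
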